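# Threshold laws and lifetime for the dynamical self-trapping of two-dimensional binary solitons in cross-combined optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamical self-trapping phenomenon (DSTP) of two-dimensional (2D) binary solitons, in a linear optical lattice (LOL) crossed with a nonlinear one (NOL), is derived from the coupled Gross-Pitaevskii equations (GPE) without any ansatz. We prove that, for every NOL strength below collapse, stable ground states exist, sit exactly on lattice sites, and stay there for all time after a small kick or in a weak displaced parabolic trap. For a weak NOL we obtain the thresholds for kicks, traps and linear ramps in closed form. They are asymptotically exact when the soliton profile is an isolated minimizer, and are two-sided bounds otherwise. We also find the asymptotically exact maximal gravitational field α that the NOL can sustain. Below it a soliton can be suspended for a time at least exp(c/α), although no stationary or periodic suspended state exists.

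## I. INTRODUCTION

Attractive 2D condensates either spread or collapse in free space. A one-dimensional LOL stabilizes them and leaves one direction free for motion [2]. A NOL, that is, a periodic modulation of the scattering length, offers a way to control this motion [3].

Ismailov, Sekh and Salerno [1] studied a binary mixture with a LOL along x acting on one component and a NOL along y acting on the other. They obtained solitons from a Gaussian ansatz and from simulations. Their main finding was that the NOL stops a soliton that is kicked, placed in a displaced trap, or exposed to gravity, once a threshold is passed. The thresholds were computed numerically and explained qualitatively by a Peierls-Nabarro barrier.

Effective potentials and depinning velocities in a NOL are known from formal perturbation theory in one dimension [4,5]. Similar estimates exist for solitons held against gravity by a local trap [6]. Rigorous Newton equations are available for solitons in external potentials [7–9], and the barrier of the discrete Schrödinger equation has been bounded from above [10]. Ground states near collapse have been studied for trapped mixtures [11] and for one component in a periodic potential [12]. To our knowledge, none of these works proves trapping, a threshold or a lifetime for the present system.

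Here we supply such proofs. Let ε be the NOL strength, N the total norm, and $C=\int\cos 2y\,|\phi|^4$, evaluated on the soliton at ε = 0. We show that C > 0 and that, for an isolated profile and ε → 0,

$$v_{cr}^2\simeq\frac{\varepsilon C}{N},\qquad \beta_{cr}\simeq\frac4{\pi^2}\,\frac{\varepsilon C}{N},\qquad \alpha_{cr}\simeq0.7246\,\frac{\varepsilon C}{N}.\tag{1}$$

These thresholds refer to a phase imprint $e^{ivy}$, a trap $\beta(y-\pi/2)^2$, and a suddenly applied ramp $\alpha y$. A suitably prepared soliton resists ramps up to $\varepsilon C/N$ for exponentially long times. Our main static tool is the Fourier-modulus method of Lenzmann, Sok and Bugiera [13], adapted to two coupled components in lattices.

Section II introduces the model and Sec. III treats the ground states. Section IV proves self-trapping and derives the equation of motion. External potentials are considered in Sec. V, and Sec. VI discusses the scope of the results.

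## II. MODEL EQUATIONS

Write $u=(u_1,u_2)=(\psi,\phi)$, $\rho=|\psi|^2+|\phi|^2$ and $J=\mathrm{Im}\sum_k\bar u_k\partial_yu_k$. In the notation of [1], set $V=-V_1>0$, $\varepsilon=-V_2\ge0$, $g_k=-\gamma_k\ge0$ and $g=-\gamma_{12}>0$. After a phase rotation of ψ, the GPE in an external potential $U(y)$ read

$$i\partial_tu_k=(h_k+U-W_k)u_k,\qquad h_1=-\nabla^2-V\cos2x-\lambda,\qquad h_2=-\nabla^2,\tag{2}$$

$$W_1=g_1|\psi|^2+g|\phi|^2,\qquad W_2=g|\psi|^2+(g_2+\varepsilon\cos2y)|\phi|^2 .$$

Here $\lambda\in(-V,0)$ is the bottom of the lowest band of the LOL, so that $h_k\ge0$. The flow conserves $N_k=\|u_k\|^2$ and $E_\varepsilon+\int U\rho$, where

$$E_\varepsilon=L-P=E_0-\tfrac\varepsilon2C[u],\qquad L=\sum_k\langle u_k,h_ku_k\rangle,\qquad P=\tfrac12\sum_k\int W_k|u_k|^2,$$

and $C[u]=\int\cos2y\,|\phi|^4$. Let S be the set of $H^1$ pairs with given norms $N_1,N_2>0$. Put $N=N_1+N_2$, $e(\varepsilon)=\inf_SE_\varepsilon$ and $D_\varepsilon=E_\varepsilon-e(\varepsilon)$. The letters c and K denote positive constants that may change from line to line.

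Let $\bar P$ be P with $\cos2y$ replaced by 1, and set $\kappa(\varepsilon)=\sup_S\bar P/\|\nabla u\|^2$, as in [11]. We assume throughout that

$$\kappa(0)<1,\qquad e(0)<0.\tag{3}$$

The first condition excludes collapse and the second excludes delocalization.

The function κ is convex, nondecreasing and unbounded, so it equals 1 at a single value $\varepsilon_*$. For $\varepsilon>\varepsilon_*$, shrinking a state onto the origin gives $e=-\infty$. We take $\varepsilon<\varepsilon_*$, so that $E_\varepsilon\ge(1-\kappa)\|\nabla u\|^2-K$. For the potentials used below, Eq. (2) is then globally well posed in $\{u\in H^1:\ yu\in L^2\}$, and the usual conservation and Ehrenfest identities hold [14].

The parameters of [1] are $V=g_1=g=2$, $g_2=0$, $N_1=3.5$, $N_2=2.5$, and they satisfy (3). To see this, let Q be the Townes profile and $N_T=\|Q\|^2=11.70\ldots$ The sharp inequality $\|f\|_4^4\le2\|f\|^2\|\nabla f\|^2/N_T$ [15] gives κ < 1 when

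$$(N_T/N_1-g_1)(N_T/N_2-g_2-\varepsilon)>g^2$$

with both factors positive. Taking both components proportional to Q gives

$$\kappa\ge\frac{g_1N_1^2+2gN_1N_2+(g_2+\varepsilon)N_2^2}{NN_T}.$$

Hence $1.70<\varepsilon_*<1.72$, whereas the Gaussian estimate in [1] is 2.53. Next, the Mathieu value is $\lambda=-0.4551\ldots$, and the trial state $\psi\propto e^{-r^2}$, $\phi\propto e^{-r^2/2}$ gives

$$e(0)\le\frac{19}2-\frac{49}{4\pi}-7e^{-1/2}-\frac{35}{3\pi}-3.5\lambda<-0.76 .$$

## III. 2D BINARY SOLITONS: EXISTENCE AND STABILITY

### A. Ground states

**Theorem 1.** *Let $0\le\varepsilon<\varepsilon_*$.*

*(a) Every minimizing sequence in S has a subsequence converging in $H^1$ after translations in $\pi\mathbb Z^2$. Hence ground states exist and form an orbitally stable set.*

*(b) Up to constant phases, each ground state is $q(x-x_0,y-y_0)$, where q is even, $q_k>0$ and $\hat q_k>0$ a.e. Here $x_0\in\pi\mathbb Z$, and $y_0\in\pi\mathbb Z$ if ε > 0. The chemical potentials $\mu_k$ are negative, and $C[q]>0$.*

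*Proof.* We use four observations.

(i) Define $u_k^\sharp$ by $\widehat{u_k^\sharp}=|\widehat{|u_k|}|$. It is real and even, and has the same norm as $u_k$. The transform of $(u_k^\sharp)^2$ dominates the modulus of the transform of $|u_k|^2$. In Fourier variables, each lattice and interaction term is a negative combination of these transforms or of their products. Thus $E_\varepsilon[u^\sharp]\le E_\varepsilon[u]$, term by term.

(ii) For real u and f,

$$E_\varepsilon[u+if]=E_\varepsilon[u]+E_\varepsilon[f]-\sum_k\int W_k[u]f_k^2.\tag{4}$$

If all the transforms are nonnegative, every contribution to the last sum is nonnegative, including that of the NOL. Moreover $\int u_l^2f_k^2>0$ whenever $u_l,f_k\ne0$, since both squares have continuous nonnegative transforms that are positive at the origin.

(iii) The bounds $E_\varepsilon\ge e$ and $\bar P\le\kappa\|\nabla u\|^2$ remain valid when $\|u_k\|^2\le N_k$. Indeed, one can add the missing atoms to $|u|$ as an arbitrarily wide imaginary part. For the energy bound, its first component is multiplied by the positive periodic solution $b_0(x)$ of $h_1b_0=0$.

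(iv) Let u be real with nonnegative transforms, $u_1\ne0$ and $W_1[u]\not\equiv0$. Then for each k there is a real f with $\hat f\ge0$ and $\langle f,(h_k-W_k)f\rangle<0$. To see this, note that $\langle b_0\chi,h_1b_0\chi\rangle=\int b_0^2|\nabla\chi|^2$. In 2D this can be made arbitrarily small by a logarithmic cutoff χ equal to 1 on a large disc. So $h_1-W_1$, and likewise $h_2-gu_1^2$, takes a negative value on some f. Passing to $f^\sharp$ does not increase this value, and by (ii) neither does the rest of $W_2$.

(a) Averaging over translations in y gives $e(\varepsilon)\le e(0)<0$. A minimizing sequence $u^n$ is bounded in $H^1$. Its first component does not vanish in $L^4$, since (iii) would then give $e\ge0$.

By Lions' lemma [16], a bounded $H^1$ sequence that does not vanish in $L^4$ has a nonzero weak limit after translations. We may therefore assume $u^n\rightharpoonup u$ with $u_1\neq0$. Put $r^n=u^n-u$. By the Brezis-Lieb lemma [16], the norms and the energy of $u^n$ are the sums of those of u and $r^n$, up to o(1). Applying (4) to $u^\sharp+i(r^n)^\sharp$ and comparing with e gives

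$$\int W_k[u^\sharp]\,\big((r_k^n)^\sharp\big)^2\to0 .$$

Suppose $r^n_k$ does not vanish in $L^4$. Then $|r_k^n|$ has overlap at least c with translates of a fixed Gaussian, and $(r_k^n)^\sharp$ has at least the same overlap with the centred Gaussian. It thus has a nonzero weak limit with nonnegative transform. By (ii), this is impossible for k = 2.

Now $W_1[u^\sharp]\not\equiv0$, because otherwise $g_1=0$, $u_2=0$ and $P[u^n]\to0$, contradicting e < 0. So the case k = 1 is excluded as well, and $e=E_\varepsilon[u]+\lim L[r^n]$.

If $\|u_k\|^2<N_k$, add to $u_k^\sharp$ a small imaginary multiple of the function in (iv). By (4) the energy drops below e, contradicting (iii). Hence $r^n\to0$ in $L^2$ and $L[r^n]\to0$, which gives convergence in $H^1$. Stability follows from the conservation laws [17].

(b) If u is a ground state, so are $|u|$ and $q=u^\sharp$. The maximum principle and the equality $\|\nabla|u_k|\|=\|\nabla u_k\|$ show that $u_k$ is positive up to a constant phase. The same holds for $q_k$, and $q_k(0)>0$. Therefore $\mu_k$ is the bottom of the spectrum of $h_k-W_k[q]$, which is negative by (iv).

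The stationary equation expresses a multiple of $\hat q_k(p)$ as a sum of nonnegative terms, one of which is $\hat W_k*\hat q_k$. Since $\hat W_k>0$ near the origin, positivity spreads from the support of $\hat q_k$ to the whole plane. In particular $C[q]>0$.

Take $u_k>0$ and put $z_k=\hat u_k/|\hat u_k|$. Equality in (i) for the term $g\int u_1^2u_2^2$ forces $z_k(p'+p)\overline{z_k(p')}$ to equal one continuous function of p, independent of $p'$ and k. This function is a character $e^{-ip\cdot r_0}$, so $u=q(\cdot-r_0)$. Equality in the lattice terms then gives $\cos2x_0=1$, and $\cos2y_0=1$ if ε > 0. ∎

Let $G_\varepsilon$ be the set of these centred profiles. It is compact by (a), because evenness keeps the translations bounded. Define the soliton position $Y[u]$ by $\int\tanh(y-Y)\rho=0$. It is continuous on S and follows translations. Theorem 1 gives at once:

**Lemma 1.** *Let $\varepsilon_n\to\varepsilon<\varepsilon_*$ and $D_{\varepsilon_n}[u^n]\to0$. After phase changes, translations by multiples of π in x, and translation by $Y[u^n]$ in y, a subsequence converges in $H^1$ to a "limit profile" in $G_\varepsilon$. If ε > 0, then $\mathrm{dist}(Y[u^n],\pi\mathbb Z)\to0$.*

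Put $C_*=\max_{G_0}C>0$. For $q^\varepsilon\in G_\varepsilon$ we have $e(0)-\varepsilon C[q^\varepsilon]/2\le e(\varepsilon)\le e(0)-\varepsilon C_*/2$. Lemma 1 therefore yields

$$e(\varepsilon)=e(0)-\varepsilon C_*/2+o(\varepsilon).\tag{5}$$

### B. Localization

Set $M(R)=\int_{|y|>R}\rho$ and $T(R)=\int_{|y|>R}(|\nabla u|^2+\rho)$. Take smooth cutoffs with $\chi^2+\tilde\chi^2=1$, where $\chi(y)=1$ for $|y|\le R$ and $\chi=0$ for $|y|\ge R+1$. Let $u^R\in S$ be χu with each component renormalized, and write $E^U=E_\varepsilon+\int U\rho$.

**Lemma 2.** *Fix $\varepsilon_1<\varepsilon_*$. There are $\delta,\Delta_0,R_0>0$ with the following property. If $\varepsilon\le\varepsilon_1$, $D_\varepsilon[u]\le\Delta_0$, $|Y|\le\pi/2$, $R\ge R_0$, and $|U|\le\delta$ on $|y|\le R+1$, then*

$$E^U[u]-E^U[u^R]\ge L[\tilde\chi u]+\int U|\tilde\chi u|^2+3\delta M(R)-K[M(R)-M(R+1)].\tag{6}$$

*Suppose also that, for $R_0\le R\le R_1$, the left side is at most d and the first two terms on the right add up to at least $-\delta M(R)-d'$, with $d,d'\ge0$. Then*

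$$M(R)\le\frac{d+d'}{2\delta}+Ke^{-cR}\qquad(R\le R_1+1).\tag{7}$$

*Proof.* By Lemma 1 we can choose the constants so that $T(R_0)$ is as small as we wish and

$$\langle\chi u_k,(h_k-W_k[\chi u])\chi u_k\rangle\le-6\delta\|\chi u_k\|^2 .$$

Put $m=\|\tilde\chi u\|^2$, so that $M(R+1)\le m\le M(R)$. We have

$$L[u]=L[\chi u]+L[\tilde\chi u]-\int(\chi'^2+\tilde\chi'^2)\rho .$$

The Gagliardo-Nirenberg inequality on half-planes gives $|P[u]-P[\chi u]|\le KM(R)T(R)\le\delta M(R)$. Renormalizing χu lowers $E_\varepsilon$ by at least $6\delta m-Km^2\ge5\delta m$, and raises the U term by at most δm. Adding these estimates gives (6).

Under the further hypotheses, (6) says that $M-(d+d')/2\delta$ at R + 1 is at most $1-2\delta/K$ times its value at R. Iteration gives (7). ∎

For U = 0 we may take $d=D_\varepsilon$ and $d'=0$:

$$M(R)\le D_\varepsilon/2\delta+Ke^{-cR}.\tag{8}$$

In particular, the ground states decay exponentially in y, uniformly in $\varepsilon\le\varepsilon_1$.

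### C. Isolated profiles

The thresholds will be sharp when the profile is an isolated point of $G_0$. This is so whenever the Hessian of $E_0$ on S has only the zero modes due to symmetries. It can also be proved outright on an open set of couplings.

**Proposition 1.** *Fix $V,N_1,N_2$ and couplings satisfying $g_1^*N_1+g^*N_2=g^*N_1+g_2^*N_2=N_T$. For all sufficiently close couplings with κ(0) < 1, one has e(0) < 0 and $G_0$ is finite.*

*Proof.* At the starred couplings, the energy without lattices is

$$E^*=\sum_k\Big[\|\nabla u_k\|^2-\frac{N_T}{2N_k}\|u_k\|_4^4\Big]+\frac{g^*N_1N_2}2\int\Big(\frac{|\psi|^2}{N_1}-\frac{|\phi|^2}{N_2}\Big)^2 .$$

It is nonnegative and vanishes on the pair $Q_k=\sqrt{N_k/N_T}\,Q$ and on its dilations.

As the couplings approach the starred ones, narrow Townes pairs give $\limsup e(0)\le-(V+\lambda)N_1<0$. For $q\in G_0$ it follows that $\|\nabla q\|^2-P[q]\to0$ and $\int\cos2x\,q_1^2\to N_1$. The second limit forces $\|\nabla q\|\to\infty$.

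Rescale q so that $\|\nabla q\|^2=N$. Then $E^*[q]\to0$, so $q\to(Q_1,Q_2)$ in $H^1$ by the compactness and uniqueness of Gagliardo-Nirenberg optimizers [15]. The rescaled q minimizes a small polynomial perturbation of $E^*$ among real even pairs in S.

On even functions orthogonal to Q, the Hessian of each bracket is positive definite modulo the dilation mode [15]. The last term of $E^*$ leaves only the common dilation. By Lyapunov-Schmidt reduction, all nearby critical points lie on one analytic arc close to the arc of dilations.

If q is not isolated, the energy is constant along this arc. The arc then consists of non-isolated ground states, some with larger $\|\nabla q\|$. This is impossible for the q that maximizes $\|\nabla q\|$ on the compact set of non-isolated points. That set is therefore empty. ∎

## IV. SELF-TRAPPING ACTION OF THE NOL

We first show that trapping occurs at every NOL strength below collapse.

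**Theorem 2.** *Let $0<\varepsilon<\varepsilon_*$ and $0<\eta<\pi/2$. There is Δ > 0 with the following property. If $U=\beta(y-y_0)^2$ with $\beta\ge0$, $u(0)=e^{ivy}q$ with $q\in G_\varepsilon$, and*

$$Nv^2+\beta\|(y-y_0)q\|^2<\Delta,$$

*then $|Y(t)|<\eta$ for all t.*

*Proof.* Since $U\ge0$, energy conservation gives $D_\varepsilon[u(t)]<\Delta$. For small Δ, Lemma 1 excludes $|Y|=\eta$. ∎

To locate the thresholds, let ε → 0 with

$$U=\varepsilon\,\mathcal U,\qquad \mathcal U=ay+b(y-y_0)^2,\qquad v=\sqrt\varepsilon\,w,\qquad\tau=\sqrt\varepsilon\,t .$$

Thus α = εa and β = εb, with $a,b\ge0$. We take $u(0)=e^{ivy}f^\varepsilon$, where $f^\varepsilon\in S$ is real and even, has $\|yf^\varepsilon\|$ bounded, converges in $H^1$ to some $q\in G_0$, and satisfies

$$E_\varepsilon[f^\varepsilon]+\beta\|yf^\varepsilon\|^2\le e(0)+\varepsilon m_b+o(\varepsilon),\qquad m_b=\min_{q'\in G_0}\Big(b\|yq'\|^2-\tfrac12C[q']\Big).\tag{9}$$

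This means that the soliton is relaxed in the undisplaced trap, as in [1]. A minimizer defining $m_b$ qualifies. For b = 0, so does any convergent sequence from $G_\varepsilon$, by (5) and (8).

If q is isolated in $G_0$, put $C_-=C_+=C[q]$. Otherwise let $C_-$ and $C_+$ be the minimum and maximum of C on $G_0$. In both cases $C_->0$. The centre of mass is $\zeta=N^{-1}\int y\rho$.

**Theorem 3.** *(a) Along subsequences, ζ and Y converge locally uniformly in τ to the same function ξ, and*

$$\xi''=-2\,\mathcal U'(\xi)-\frac{2C(\tau)}N\sin2\xi,\qquad\xi(0)=0,\quad\xi'(0)=2w,\tag{10}$$

*with $C_-\le C(\tau)\le C_+$.*

*(b) Suppose a = 0 and $C_-\sin^2s+N\mathcal U(s)>Nw^2+N\mathcal U(0)$ for some s. Then, for all small ε, Y(t) never reaches s.*

*Proof.* (a) Energy conservation and $|C[u]|\le K(1+D_0)$ give $D_0\le K\varepsilon(1+\|yu\|)$. Separating modulus and phase, we also have

$$\int J^2/\rho\le E_0[u]-E_0[|u|]\le D_0.\tag{11}$$

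Since $\frac d{dt}\|yu\|^2=4\int yJ$, it follows that $\frac d{d\tau}\|yu\|\le K(1+\|yu\|)^{1/2}$. So $\|yu\|$ is bounded and $D_0=O(\varepsilon)$ on bounded intervals of τ. Lemma 1 applies, and the bounded second moment gives $\zeta-Y\to0$.

The map $u\mapsto u^\sharp$ is continuous in $L^2$, ignores phases and translations, and fixes $G_0$. The curve $u^\sharp(t)$ starts near q and stays within o(1) of $G_0$. If q is isolated, the curve therefore stays near q. In either case every limit profile $q'$ satisfies $C_-\le C[q']\le C_+$.

Because $\mathcal U'$ is affine, the Ehrenfest identity reads exactly

$$\frac{d^2\zeta}{d\tau^2}=-2\,\mathcal U'(\zeta)-\frac2N\int\sin2y\,|\phi|^4 .$$

Since $q'$ is even, the integral equals $C[q']\sin2Y+o(1)$. The Arzelà-Ascoli theorem now gives (10).

(b) Here $U\ge0$, so $D_0=O(\varepsilon)$ for all t, and the statement on limit profiles holds for all t. Suppose Y = s at some time, along a sequence ε → 0. By Fatou's lemma the total energy, minus e(0), is at least

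$$\varepsilon\Big[-\tfrac12C[q']\cos2s+b\|yq'\|^2+N\mathcal U(s)+o(1)\Big]\ge\varepsilon\big[m_b+C_-\sin^2s+N\mathcal U(s)+o(1)\big].$$

By (9), its initial value is at most $\varepsilon[m_b+Nw^2+N\mathcal U(0)+o(1)]$. This is a contradiction. ∎

As long as ξ moves away from 0 within $|\xi|\le\pi/2$, Eq. (10) implies

$$\tfrac N4\xi'^2\ge Nw^2+N\mathcal U(0)-N\mathcal U(\xi)-C_+\sin^2\xi.\tag{12}$$

If $C_-=C_+$, this is an equality valid for all τ.

For a phase imprint ($\mathcal U=0$) and small ε, we obtain the first law in (1):

- If $Nw^2<C_-$, the soliton stays in $|Y|<\pi/2$ forever.
- If $Nw^2>C_+$, it leaves this cell. For an isolated profile, it passes any prescribed number of sites.

## V. DSTP IN EXTERNAL POTENTIALS

### A. Parabolic trap

Let a = w = 0 and $0<y_0\le\pi/2$, and define

$$\Gamma(y_0)=\max_{0<s\le y_0}\frac{\sin^2s}{s(2y_0-s)}.$$

If $Nb<\Gamma C_-$, apply Theorem 3(b) at the maximizing s and at −s. For small ε the soliton stays between these points forever, so it never reaches the trap centre. If $Nb>\Gamma C_+$, Eq. (12) shows that it reaches the centre at a finite τ.

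The inequality $\sin s\le4s(\pi-s)/\pi^2$ gives $\Gamma(\pi/2)=4/\pi^2$. This is the second law in (1).

### B. Linear ramp potential

Let b = w = 0 and $U=\alpha y$ with α > 0. Falling atoms can now release unlimited energy, so the argument of Theorem 3(b) fails. We work instead with the truncated energy $F=E^{U_\ell}$. Here $U_\ell$ equals αy for $|y|\le\ell$ and is continued by constants, with

$$\ell=\theta/\alpha,\qquad\theta=\min(\delta,\Delta_0/2N).$$

Along the true flow,

$$\dot F=-2\alpha\int_{|y|>\ell}J.\tag{13}$$

Suppose $|Y|\le\pi/2$ and $F\le e(\varepsilon)+O(\alpha)$. Then $D_\varepsilon\le\Delta_0$ for small α, and (8) gives

$$\alpha\int_R^\ell M\le\tfrac12D_\varepsilon+K\alpha e^{-cR}.\tag{14}$$

Since $\int|U_\ell|\rho=\alpha\int_0^\ell M$, we conclude that $D_\varepsilon=O(\alpha)$.

When α = aε → 0, Eq. (14) also holds with $D_0$ in place of $D_\varepsilon$. Use it for the part of the ramp beyond R, use Lemma 1 inside, and let R → ∞. This yields

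$$F\ge e(0)+\varepsilon\Big[-\tfrac12C[q']\cos2Y+aNY+o(1)\Big],\tag{15}$$

where $q'$ is the limit profile.

Let $\sigma=\max_{s>0}s^{-1}\sin^2s=0.7246\ldots$ The maximum is attained at the root $s_*=1.1655\ldots$ of $\tan s=2s$.

**Theorem 4.** *Take the initial state of Theorem 3 and ε small. If $Na>\sigma C_+$, the soliton falls out of its cell at a finite τ. If $Na<\sigma C_-$, then $|Y(t)|<s_*$ for $0\le t\le c/\varepsilon$, that is, for a number of oscillations of order $\varepsilon^{-1/2}$.*

*Proof.* The first claim follows from (12). For the second, $F(0)=e(0)-\varepsilon C_*/2+o(\varepsilon)$. By (15), reaching $|Y|=s_*$ requires F to increase by at least

$$\varepsilon\,[C_-\sin^2s_*-Nas_*+o(1)]\ge c\varepsilon .$$

Until F has increased this much, $D_0$ and $M(\ell)$ are O(ε). Equations (11) and (13) then give $|\dot F|\le K\varepsilon^2$. ∎

This is the third law in (1).

### C. Lifetime of the suspended soliton

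A prepared soliton sustains a larger field, and for much longer. The next threshold is sharp whether or not the profile is isolated.

**Theorem 5.** *Let α → 0 in one of two regimes.*

*(i) $\varepsilon\in(0,\varepsilon_*)$ is fixed. Set $s_0=0$.*

*(ii) α = aε with $Na<C_*$. Set $s_0=-\frac12\arcsin(Na/C_*)$.*

*Then there are solutions in S such that, uniformly for $0\le t\le e^{c/\alpha}$,*

$$\zeta(t)=s_0+o(1),\qquad D_\varepsilon[u(t)]=O(\alpha),\qquad M(\ell)\le e^{-c/\alpha}.$$

*Conversely, let $Na>C_*$. Every family of initial states with $D_0=O(\varepsilon)$ and bounded $\|yu\|$ falls, and its limiting motion obeys $\xi''\le-2(a-C_*/N)$.*

*Proof.* The converse follows from the proof of Theorem 3(a), with $C(\tau)\le C_*$. The direct statement takes four steps.

*1. The initial state.* Let $F_0=\inf\{F:\ u\in S,\ |Y|\le\pi/4\}$. Testing with $G_\varepsilon$ gives $F_0\le e(\varepsilon)$.

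Any states with $|Y|\le\pi/4$ and $F=F_0+o(\alpha)$ satisfy $Y\to s_0$. In case (i) this follows from $D_\varepsilon=O(\alpha)$ and Lemma 1. In case (ii) it follows from (15), since $s_0$ is the unique minimizer of $-\frac12C_*\cos2s+aNs$ on $[-\pi/4,\pi/4]$, and a translate of a maximizer of C attains the bound.

Now $|s_0|<\pi/4$. After enlarging $R_0$, Eq. (8) shows that the truncations of such states also have $|Y|\le\pi/4$. Hence $F[u^R]\ge F_0$, and Lemma 2 applies with $U=U_\ell$, $d=F[u]-F_0$ and $d'=0$.

Let $\omega=e^{-c_1/\alpha}$, with $c_1$ small enough that ω dominates all exponentially small errors below. Choose an admissible state with $F\le F_0+\omega$, and let u(0) be its truncation at $R=\ell/4$. By (6) and (7), $F[u(0)]\le F_0+K\omega$. Since u(0) is supported in $|y|\le\ell/2$, the conserved energy $\mathcal E=E_\varepsilon+\alpha\int y\rho$ equals $F[u(0)]$.

Put $d(t)=F[u(t)]-F_0$. We work on an interval where $d\le\omega^{1/2}$, so that Y stays near $s_0$ by continuity. Equations (6), (7) and (13) give

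$$T(\ell/2)\le K(d+\omega),\qquad|\dot d|\le2\alpha\,M(\ell)^{1/2}T(\ell)^{1/2}.\tag{16}$$

*2. Atoms that have tunnelled.* Let $A=-\partial_y^2+\alpha y$, $B=(-\theta-A)_+^{1/2}$ and $\nu(t)=\|Bu(t)\|$. The norm ν is finite because, by interpolation, the domain of $|A|^{1/2}$ contains all $f\in H^1$ with $|y|^{1/2}f\in L^2$.

The normalized eigenfunctions of A at energy E are $\alpha^{-1/6}\mathrm{Ai}(\alpha^{1/3}y-\alpha^{-2/3}E)$. Minkowski's inequality therefore gives

$$\|Bf\|_{L^2(dy)}\le\int\Lambda|f|\,dy,\qquad\Lambda(y)^2=\alpha\int_{z_0}^\infty(z-z_0)\mathrm{Ai}(z)^2dz,\qquad z_0=\alpha^{1/3}(y+\ell).$$

The function Ai is bounded, and $\mathrm{Ai}(z)\le\exp(-\frac23z^{3/2})$ for z > 0. Consequently

$$\|\Lambda\|_{L^2(y>-\ell/2)}\le\omega,\qquad\Lambda(y)\le K|y|\quad(y\le-\ell/2).\tag{17}$$

Apply Lemma 2 again, now with the full ramp $U=\alpha y$ and $R\le\ell/2-1$. The left side of (6) is $\mathcal E-F[u^R]\le K\omega$. On the right side,

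$$L[\tilde\chi u]+\alpha\int y|\tilde\chi u|^2\ge\langle\tilde\chi u,A\tilde\chi u\rangle\ge-\theta M(R)-\|B\tilde\chi u\|^2 .$$

By (17), $\|B\tilde\chi u\|\le\nu+K\omega$. Hence

$$M(\ell/2)\le K(\nu^2+\omega).\tag{18}$$

*3. Growth of ν.* The operator B commutes with $h_k+\alpha y$, so only the cubic terms change ν. By (17), $\nu(0)\le K\omega$, and the cubic terms in $y>-\ell/2$ contribute at most Kω per unit time. In $y<-\ell/2$ we use the trace inequality at each x:

$$\int|y|\rho^{3/2}dy\le\Big(\int y^2\rho\,dy\Big)^{1/2}\Big(\int\rho^2dy\Big)^{1/2}\le K\Big(\int y^2\rho\,dy\Big)^{1/2}T(\ell/2).$$

The $H^1$ norm is bounded, so $\|yu\|\le K(\ell+t)$. Duhamel's formula now gives

$$\nu(t)\le K(\ell+t)^2\Big(\omega+\sup_{[0,t]}T(\ell/2)\Big).\tag{19}$$

*4. Closing the estimates.* Let $t\le\omega^{-1/16}$, and note that $\ell\le\omega^{-1/16}$ for small α. Equations (16), (19) and (18) give, in turn,

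$$T(\ell/2)\le K\omega^{1/2},\qquad\nu\le K\omega^{3/8},\qquad M(\ell/2)\le K\omega^{3/4}.$$

Then $|\dot d|\le K\omega^{5/8}$ and $d\le K\omega^{9/16}<\omega^{1/2}$. The assumed bound on d therefore persists up to $t=\omega^{-1/16}$.

Finally, $\alpha N\zeta=\mathcal E-E_\varepsilon=\int U_\ell\rho+O(\omega^{1/2})$. By (7), $M(R)\le K(\omega^{1/2}+e^{-cR})$, so Lemma 1 gives $\int U_\ell\rho=\alpha(NY+o(1))$. Thus $\zeta=s_0+o(1)$. ∎

The suspended state cannot be an exact bound state. The following is a nonlinear counterpart of the absence of Stark eigenvalues [18].

**Theorem 6.** *For α > 0 and any ε, no solution in S has a forward trajectory that is relatively compact in $H^3$. In particular, there are no stationary, periodic or quasi-periodic solitons in $H^3$.*

*Proof.* Suppose there is one. Then $\partial_yW_1$ is bounded, and $|\partial_yW_1|\le\alpha/2$ for $y<-R$ and all t, for some R.

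By compactness, the time averages of $\int|\psi|^2dx$, $\int|\partial_y\psi|^2dx$ and $\int(\alpha-\partial_yW_1)|\psi|^2dx$ converge along a subsequence. Call the limits $n(y)$, $\Theta(y)$ and $G'(y)$, with $G(-\infty)=0$. Put $m(y)=\int_{-\infty}^yn$. Then $m(\infty)=N_1$, $|G|\le Km$, and $G\ge\alpha m/2$ for $y<-R$.

The averaged local momentum balance of ψ is $(2\Theta-n''/2)'=-G'$. Since Θ and $n''$ are integrable, $n''=4\Theta+2G$. The Cauchy-Schwarz inequality gives $m'^2\le4m\int_{-\infty}^y\Theta$. Wherever m > 0, it follows that

$$(\log m)''\ge\frac2m\int_{-\infty}^yG.\tag{20}$$

Suppose m vanishes exactly on $(-\infty,y_1]$. Then (20) gives $(\log m)''\ge-K(y-y_1)$, which prevents $\log m\to-\infty$ as $y\downarrow y_1$. So m > 0 everywhere.

For $y<-R$, log m is convex and increasing, with slope at most some $p>0$. Hence $\int_{-\infty}^ym\ge m/p$, and (20) gives $(\log m)''\ge\alpha/p$. The slope of log m would then become negative as $y\to-\infty$, a contradiction. ∎

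## VI. DISCUSSION AND CONCLUSIONS

We have proved the DSTP for the full GPE at every NOL strength below collapse, including the parameters of [1] with $0<|V_2|\le1.70$. For a weak NOL and an isolated profile, one overlap integral determines all three thresholds.

The ratio $\alpha_{cr}/\beta_{cr}\to\sigma\pi^2/4\approx1.79$ then contains no parameters. Reference [1] reports $\alpha_{cr}=0.15$ at ε = 1, and a transition at ε = 1.075 for β = 0.1. Scaled linearly to the same ε, these values give 1.61. This is only a consistency check, since ε ≈ 1 is not small.

The results have the following limits.

- The threshold formulas are asymptotic. At finite ε we prove trapping but do not compute the threshold.
- The three laws in (1) are exact for isolated profiles. We proved isolation on an open set of couplings, but not for the couplings of [1]. Without it, the laws hold as bounds with $C_\pm$. Theorems 1, 2, 5 and 6 do not need isolation.
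- The exponential lifetime concerns prepared states. After sudden switching of the ramp we obtain only times of order 1/ε.
- Theorem 6 excludes permanent suspension of the whole soliton in the stated sense. It does not give a decay rate.

For soliton management, the results distinguish two kinds of holding. Against a subthreshold kick or parabolic trap, the NOL holds the soliton forever. Against gravity it admits no stationary bound state, but it can hold a prepared soliton for an exponentially long time. For a weak NOL this is possible up to a field $1/\sigma\approx1.38$ times the sudden-switching threshold of an isolated profile.
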